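# The joint spectrum of finite rank minimal Cantor systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressaud, Durand and Maass proved that continuous eigenvalues of a minimal Cantor system come from the stable space of its Bratteli diagram. They deduced that a system of topological rank $d$ with $l$ ergodic measures has at most $d-l+1$ rationally independent continuous eigenvalues. We prove a second restriction: the measurable eigenvalues common to all ergodic measures, modulo the continuous ones, embed in $\mathbb T^{d-l}$. Outside systems of maximal type, these are the only restrictions on the continuous and measurable eigenvalue groups. We also prove the converse of the stable space theorem. This determines the groups of continuous eigenvalues in every strong orbit equivalence class, with an optimal general bound on the topological rank.

## 1. Results

Write $\mathbb T=\mathbb R/\mathbb Z$, $\|\cdot\|$ for the distance to $\mathbb Z$, and $\operatorname{rk}A=\dim_{\mathbb Q}A\otimes\mathbb Q$. For a minimal Cantor system $(X,T)$, let $E(X,T)$ be the group of $\alpha\in\mathbb R$ for which $\phi\circ T=\phi+\alpha$ has a continuous solution $\phi:X\to\mathbb T$. For an ergodic probability measure $\mu$, define $E_\mu$ likewise with measurable solutions. These are countable groups with $\mathbb Z\subset E(X,T)\subset E_\mu$.

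Dimension groups $(G,u)$ are countable, simple and noncyclic, with order unit $u$. Let $J(G)$ be the subgroup on which all states agree, and let $\tau:J(G)\to\mathbb R$ be their common value. Call a subgroup $H$ **admissible** if
$$u\in H\subset J(G),\qquad \tau|_H\text{ is injective},\qquad G/H\text{ is torsion-free}.$$
In a Bratteli diagram $\mathcal B$ for $G$, each $g\in G$ is represented at all deep levels $n$ by an integer vector $g_n$. The unit is represented by the height vector $h_n$. Put
$$\operatorname{St}(\mathcal B)=\{g\in J(G): |\tau(g)h_n-g_n|_\infty\to0\}.$$

### Previous results

Giordano, Handelman and Hosseini [GHH], extending Cortez, Durand and Petite [CDP], showed that $E(X,T)=\tau(H(X,T))$ for a canonical admissible subgroup $H(X,T)$ of the dimension group. In this notation, the main theorems of Bressaud, Durand and Maass [BDM] are:

* **Stable space theorem.** $H(X,T)\subset\operatorname{St}(\mathcal B)$ for every Bratteli–Vershik representation $\mathcal B$.
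* **Rank inequality.** In topological rank $d$ with $l$ ergodic measures, $\operatorname{rk}E(X,T)\le d-l+1$.

Durand, Frank and Maass [DFM2] later gave necessary and sufficient conditions for a given number to be an eigenvalue of a given ordered diagram. Berthé, Cecchi Bernales and Espinoza [BCE] extended the continuous criteria to $S$-adic representations and bounded $\operatorname{rk}E$ using factor complexity. For diagrams of Toeplitz type, [DFM1] relates noncontinuous eigenvalues to the rank and the number of ergodic measures.

On the realization side, Ormes [O] obtained arbitrary countable groups of measurable eigenvalues in an orbit equivalence class, without control of the rank. Irrational continuous eigenvalues can be removed within a strong orbit equivalence class [DFM2]; see also [GHH]. The paper [DFM2] also contains a rank two system with $E=\mathbb Z$ and $\mathbb Q\subset E_\mu$, and an example with $E=\tau(J(G))$.

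### New results

Let $\mathbb Z\subset E\subset E_i\subset\mathbb R$, $1\le i\le l$, be countable groups. Say that $(E;E_1,\dots,E_l)$ **occurs in rank $d$** if some minimal Cantor system of topological rank at most $d$ has exactly $l$ ergodic measures $\mu_1,\dots,\mu_l$, with $E(X,T)=E$ and $E_{\mu_i}=E_i$.

**Theorem A.** *Put $\eta=\operatorname{rk}E$ and $F=E_1\cap\dots\cap E_l$. If $(E;E_1,\dots,E_l)$ occurs in rank $d$, then*

1. *$\eta\le d-l+1$;*
2. *$F/E$ is isomorphic to a subgroup of $\mathbb T^{d-l}$.*

*Conversely, if 1 and 2 hold and $d>\eta$, then $(E;E_1,\dots,E_l)$ occurs in rank $d$.*

Condition 1 is the inequality of [BDM]. Condition 2 and the converse are new. For $d=l$, condition 2 says that *a number which is an eigenvalue for every ergodic measure is a continuous eigenvalue*.

The group $F/E$ always embeds in $\mathbb T^\eta$ (see §3), and condition 1 implies $d>\eta$ when $l\ge2$. So for $l\ge2$ the least rank in which the tuple occurs is exactly
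$$\eta+l-1\quad\text{if }F/E\text{ embeds in }\mathbb T^{\eta-1},\qquad\qquad \eta+l\quad\text{otherwise}.$$
For $l=1$ it is $\eta$ or $\eta+1$. For example, every countable subgroup of the circle is the measurable eigenvalue group of a uniquely ergodic, topologically weakly mixing system of rank two.

**Theorem B.** *Let $\mathcal B$ be a simple Bratteli diagram with dimension group $G$, and let $H\subset G$ be admissible. Some telescoping of $\mathcal B$ has a proper order with $H(X,T)=H$ if and only if $H\subset\operatorname{St}(\mathcal B')$ for some telescoping $\mathcal B'$ of $\mathcal B$.*

**Theorem C.** *Every admissible subgroup $H$ of a dimension group $(G,u)$ equals $H(X,T)$ for some minimal Cantor system with dimension group $(G,u)$. If $\operatorname{rk}G=r<\infty$, the system can be taken of topological rank at most $r+1$, and at most $r$ if $H=G$.*

By [GPS], the continuous eigenvalue groups in a strong orbit equivalence class are therefore exactly the groups $\tau(H)$ with $H$ admissible. If $G$ has no nonzero infinitesimals, these are the groups $\mathbb Z\subset E\subset\tau(J(G))$ with $\tau(J(G))/E$ torsion-free. This is the converse of the main theorem of [CDP]. The bound $r+1$ is optimal for every $r\ge2$ (§7). For groups with one state, diagrams of width $r+1$, without spectral conditions, were obtained by Handelman [H].

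**Corollary D.** *Let $d\ge2$, $l\geq1$, and let $\mathbb Z\subset E\subset\mathbb R$ be a countable group. A system of topological rank at most $d$ with exactly $l$ ergodic measures and $E(X,T)=E$ exists if and only if $\operatorname{rk}E\le d-l+1$.*

We do not classify the measurable eigenvalue groups in the *maximal type* case $d=\eta$, $l=1$. There, further Diophantine restrictions appear (§7).

## 2. Preliminaries

We use the Bratteli–Vershik theory of [HPS]. An ordered diagram is given by finite alphabets $V_n$, initial heights $h_1$, and words $\sigma_n(j)$ over $V_n$ for $j\in V_{n+1}$. For a function $c$ on letters, $c[w]$ denotes its sum along the word $w$. Thus $h_{n+1}(j)=h_n[\sigma_n(j)]$. If every $\sigma_n(j)$ has the form $1w1$ and contains all letters, the diagram is simple and properly ordered.

The towers are $X_n(j)=\bigsqcup_{0\le k<h_n(j)}T^kB_n(j)$. Their floors form refining partitions $\mathcal P_n$ that generate the topology. The bases $B_n=\bigcup_jB_n(j)$ decrease to a point $\xi_{\min}$.

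Let $r_n(\xi)$ be the floor number of $\xi$. A point $\xi\in X_{n+1}(j)$ determines a position in $\sigma_n(j)$. If $p_n(\xi)$ is the prefix preceding that position, then
$$r_{n+1}(\xi)-r_n(\xi)=h_n[p_n(\xi)].\tag{1}$$
Also $r_n(T\xi)=r_n(\xi)+1$ for large $n$, unless $T\xi=\xi_{\min}$.

**Continuous eigenvalues.** The dimension group is $C(X,\mathbb Z)$ modulo coboundaries. If $g$ is the class of $f$, then for large $n$ the entry $g_n(j)$ is the sum of $f$ along tower $j$.

By [GHH, §2], $\alpha\in E(X,T)$ if and only if $\alpha-f=\psi\circ T-\psi$ for some $f\in C(X,\mathbb Z)$ and $\psi\in C(X,\mathbb R)$. The class $\Theta(\alpha)$ of $f$ depends only on $\alpha$. The map $\Theta$ is a homomorphism with $\tau\circ\Theta=\mathrm{id}$, and its image is the admissible group $H(X,T)$.

The next lemma is a weak form of the criterion in [DFM2].

**Lemma 1.** *Let $g\in J(G)$ and $v_n=\tau(g)h_n-g_n$. Let $m_n$ be the maximum of $|v_n[p]|$ over all prefixes $p$ of the words $\sigma_n(j)$. If $g\in H(X,T)$, then $m_n\to0$. If $\sum m_n<\infty$, then $g\in H(X,T)$.*

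*Proof.* Let $f$ represent $g$. For $n$ at least some $n_0$, each $v_n[p]$ is a Birkhoff sum of $\tau(g)-f$ between two visits to $B_n$. If $\tau(g)-f=\psi\circ T-\psi$, it is bounded by the oscillation of $\psi$ on $B_n$, which tends to $0$.

The Birkhoff sum from $\xi_{\min}$ to $\xi=T^k\xi_{\min}$ equals $\sum_{n\ge n_0}v_n[p_n(\xi)]+O(1)$. If $\sum m_n<\infty$, these sums are bounded and the Gottschalk–Hedlund theorem applies. ∎

**Measurable eigenvalues.** Let $\phi:X\to\mathbb T$ be a $\mu$-eigenfunction. There are $\mathcal P_n$-measurable functions $\phi_n$ with $\int\|\phi-\phi_n\|\,d\mu\to0$. Suppose $\mu(X_n(i))$ is bounded below along a subsequence. Choose the floor of $X_n(i)$ with the smallest mean error and translate it to the base. This gives constants $\rho_n$ such that, along the subsequence,
$$\frac1{\mu(B_n(i))}\int_{B_n(i)}\|\phi-\rho_n\|\,d\mu\longrightarrow0.\tag{2}$$

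**Steinitz's lemma.** In an $r$-dimensional normed space, vectors of norm at most $1$ with sum $0$ can be ordered so that all partial sums have norm at most $r$ [GS]. Subtracting the mean gives the form we use: vectors of norm at most $\varepsilon$ with sum $z$ can be ordered so that all partial sums have norm at most $|z|+2r\varepsilon$.

## 3. Necessity in Theorem A

Condition 1 is in [BDM]. Condition 2 weakens as $d$ grows, so we may assume that there are exactly $d$ vertices per level.

By [BKMS, Theorem 3.3], after telescoping, the ergodic measures correspond to disjoint nonempty sets of vertices. Each measure gives its own towers mass bounded below, and the other towers mass tending to $0$. Choose one vertex for each measure and relabel, so that
$$\inf_n\mu_i(X_n(i))>0,\qquad \mu_i(X_n(j))\to0\qquad(i\ne j,\ i,j\le l).\tag{3}$$

**Lemma 2.** *Let $\beta\in F$ and let $\psi:X\to\mathbb T$ be continuous. Suppose that for infinitely many $n$ there is $c_n:V_n\to\mathbb T$, vanishing outside $\{1,\dots,l\}$, such that*
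$$\beta h_n(j)-\psi(T^{h_n(j)}\xi)+\psi(\xi)=c_n(j)\qquad(j\in V_n,\ \xi\in B_n(j)).$$
*Then $c_n=0$ for all but finitely many of these $n$.*

*Proof.* Suppose not. Represent $c_n(j)$ in $[-\frac12,\frac12]$. Pass to a subsequence on which $c_n\ne0$ and a fixed $i\le l$ maximizes $|c_n(i)|/h_n(i)$.

Let $\phi$ be a $\mu_i$-eigenfunction for $\beta$, and put $\Phi=\phi-\psi$. Let $R$ be the first return map to $B_n(i)$. It preserves the normalized restriction $\nu$ of $\mu_i$. By (2) and the continuity of $\psi$,
$$\sup_k\int\|\Phi\circ R^k-\Phi\|\,d\nu\longrightarrow0.\tag{4}$$

For $j\neq i$, let $N_j$ count the visits to $B_n(j)$ before the return. Then $\Phi\circ R-\Phi=c_n(i)+e$, where $e=\sum_{j\ne i}c_n(j)N_j$. Kac's formula gives $\int N_j\,d\nu=\mu_i(B_n(j))/\mu_i(B_n(i))$. By the choice of $i$ and (3),
$$\int|e|\,d\nu\le|c_n(i)|\sum_{j\le l,\ j\ne i}\frac{\mu_i(X_n(j))}{\mu_i(X_n(i))}=o(|c_n(i)|).$$
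Take $k=\lfloor 1/(2|c_n(i)|)\rfloor$, so that $\frac14\le k|c_n(i)|\le\frac12$. Then $\int\|\Phi\circ R^k-\Phi\|\,d\nu\ge\frac14-o(1)$, contradicting (4). ∎

**The case $d=l$.** Apply Lemma 2 with $\psi=0$. For $\beta\in F$, it shows that $\beta h_n$ is an integer vector for some $n$. Then $\beta r_n$ is a continuous eigenfunction. Hence $F=E$.

**The case $d>l$.** For a prime $p$, let $U=\{\beta\in F:p\beta\in E\}/E$. It embeds in $E/pE$, so $\dim_{\mathbb F_p}U\le\eta$. We show that $\dim U\le d-l$.

Fix representatives $\beta$ for the finitely many elements of $U$. For large $n$, the map $\beta\mapsto\Theta(p\beta)_n\bmod p$ is linear from $U$ to $\mathbb F_p^d$. Suppose $\dim U>d-l$. Then for each large $n$, some nonzero class has image vanishing at all vertices $j>l$. One such class $\beta+E$ works for infinitely many $n$.

Put $g=\Theta(p\beta)$ and write $p\beta-f=\psi_0\circ T-\psi_0$. Lemma 2 applies with $\psi=\psi_0/p$ and $c_n=g_n/p$, and gives $g\in pG$. Since $G/H(X,T)$ is torsion-free, $g=p\Theta(\alpha)$ for some $\alpha\in E$. Thus $\beta=\alpha\in E$, a contradiction.

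Finally, let $k\ge1$. A countable abelian group whose subgroup killed by $p$ has dimension at most $k$ for every $p$ embeds in $\mathbb T^k$. Indeed, its divisible hull is a sum of countably many copies of $\mathbb Q$ and at most $k$ copies of each $\mathbb Z(p^\infty)$. Taking $k=d-l$ proves condition 2. Taking $k=\eta$ proves the remark after Theorem A. ∎

## 4. Generators of a lattice in prescribed position

Both constructions rest on the following lemma. Its treatment of large primes is a version of the sieve of Ekedahl and Poonen [P].

**Lemma 3.** *Let $L$ be a lattice in an $r$-dimensional real space $\mathcal V=W\oplus N$, and write $x=x_W+x_N$. Let $\theta:L\to\mathbb T^s$, $s\geq0$, be a homomorphism such that $\{(x_N,\theta x):x\in L\}$ is dense in $N\times\mathbb T^s$. Put*
$$D_tx=t^{-1}x_W+x_N,\qquad J_tx=(D_tx,\theta x).$$
*Fix $q\geq1$, cosets $\bar x_1,\dots,\bar x_m\in L/qL$, and nonempty open sets $O_j\subset\mathcal V\times\mathbb T^s$. For all large $t$ there are $x_j\in\bar x_j$ with $J_tx_j\in O_j$. If $m>r$ and the $\bar x_j$ generate $L/qL$, then the $x_j$ can be chosen to generate $L$.*

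*Proof.* Fix Euclidean metrics and take the $O_j$ to be small balls.

*Density.* Given $(w+z,\zeta)$ with $w\in W$ and $z\in N$, choose $x\in L$ within bounded distance of $tw+z$. The error $(z-x_N,\zeta-\theta x)$ lies in a fixed compact set. It is therefore within $\varepsilon$ of $(y_N,\theta y)$ for some $y$ in a finite subset of $L$ depending only on $\varepsilon$. Then $J_t(x+y)$ is within $\varepsilon+O_\varepsilon(1/t)$ of the given point. So $J_tL$ is $\rho_t$-dense, with $\rho_t\to0$.

*Counting.* Let $\Delta_t$ be the covolume of $D_tL$. For fixed $Q$, the preimage of $J_t(QL)$ in $\mathcal V\times\mathbb R^s$ is a lattice of covolume $Q^r\Delta_t$ and covering radius at most $Q\rho_t$. Tiling by Voronoi cells shows that each coset of $QL$ has
$$(1+o(1))\operatorname{vol}(O_j)/(Q^r\Delta_t)\tag{5}$$
elements $x$ with $J_tx\in O_j$. This proves the first assertion.

*Small primes.* Assume the extra hypotheses. Choose the $x_j$ independently and uniformly among the permitted elements. Fix $P\ge q$. By (5), the probability that they generate $L/pL$ for every prime $p\le P$ tends to
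$$\prod_{p\le P,\ p\nmid q}\ \prod_{i=0}^{r-1}(1-p^{i-m}).$$
Since $m-i\ge2$, this is bounded below by a positive constant independent of $P$.

*Reduction to a box.* Take a reduced basis of $D_tL$, ordered so that $|b_1|\ge\dots\ge|b_r|$. Then $\prod|b_c|=O(\Delta_t)$. By Cramer's rule, the $c$-th coordinate of any vector $y$ is $O(|y|/|b_c|)$. Applying this to the difference between $b_c/2$ and a nearest lattice point gives $|b_c|=O(\rho_t)$.

The coordinates of the $D_tx_j$ therefore lie in intervals $[-R_c,R_c]$, with integers $R_1\le\dots\le R_r$ such that $R_1\to\infty$ and $\prod R_c=O(1/\Delta_t)$. Let $Z$ be a random $m\times r$ integer matrix with independent entries, uniform in $[-R_c,R_c]$ in column $c$. By (5), the law of our coordinate matrix is at most a constant times the law of $Z$. The constant is independent of $t$ and $P$.

*Large primes.* We claim that, with probability $1-O(1/P+1/R_1)$, the matrix $Z$ has rank $r$ modulo every prime $p>P$.

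A failure at $p$ means that, for some $c$, the first $c-1$ columns are independent modulo $p$ and column $c$ lies in their span. Fix $c$ and condition on the first $c-1$ columns. We may assume they are independent over $\mathbb Q$. For a given $p$, failure determines at least two entries of column $c$ modulo $p$ from the others. Its probability is thus at most $(1/p+1/R_c)^2$. The primes $P<p\le R_c$ contribute $O(1/P)$.

For $p>R_c$, fix a nonzero minor $\delta$ of size $c-1$ in the first $c-1$ columns, with $\delta=1$ if $c=1$. Choose two further rows. Let $\delta'$ and $\delta''$ be the minors obtained by adjoining column $c$ and one of these rows. A prime at which failure occurs divides both $\delta'$ and $\delta''$.

All three minors have absolute value at most $r!R_c^r$. So each nonzero one has $O(1)$ prime factors exceeding $R_c$. Now:

* The primes $p>R_c$ dividing $\delta$ contribute $O(R_c^{-2})$.
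* The event $\delta'=0$ has probability at most $1/R_c$.
* Condition on the entries of $\delta'$, with $\delta'\ne0$. Each prime $p>R_c$ dividing $\delta'$ but not $\delta$ divides $\delta''$ with probability at most $2/R_c$. This is because the remaining entry of $\delta''$ has coefficient $\pm\delta$.

This proves the claim.

Taking $P$ large and then $t$ large, with positive probability the $x_j$ generate $L/pL$ for all primes $p$. They then generate $L$. ∎

## 5. Sufficiency in Theorem A

Assume conditions 1 and 2 and $d>\eta$. Each tower will be labelled by a lattice vector that records its height.

Let $\mathcal V=\operatorname{Hom}(\mathbb QE,\mathbb R)$, a real space of dimension $\eta$, and let $\iota\in\mathcal V$ be the inclusion. Put
$$h(x)=x(1),\qquad v(x)=x-h(x)\iota\in N:=\ker h.$$
Fix a basis $1,\alpha_1,\dots,\alpha_{\eta-1}\in E$ of $\mathbb QE$. Identify $N$ with $\mathbb R^{\eta-1}$ by $z\mapsto(z(\alpha_c))_c$, and use the supremum norm.

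### 5.1. One level

Let $C\subset\mathbb R$ be a finitely generated group containing $1$ and the $\alpha_c$. Put
$$A=C\cap E,\qquad A_i=C\cap E_i,\qquad L=L(C)=\{x\in\mathcal V:x(A)\subset\mathbb Z\}.$$
Choose $q$, and reals $\gamma_1,\dots,\gamma_s$ rationally independent modulo $\mathbb QE$, such that
$$C\subset C':=q^{-1}A\oplus\mathbb Z\gamma_1\oplus\dots\oplus\mathbb Z\gamma_s.$$
Let $\pi:C'\to q^{-1}A$ be the projection. The dual group of $C'/A$ is $K=L/qL\times\mathbb T^s$. For $x\in L$, put $\theta x=(\gamma_ch(x))_c$ and $\chi(x)=(x+qL,\theta x)\in K$. Then
$$\beta h(x)=\chi(x)(\beta)-v(x)(\pi\beta)\pmod 1\qquad(\beta\in C').\tag{6}$$

The pairs $(v(x),\theta x)$ are dense in $N\times\mathbb T^s$. To see this, take a character $(\ell,n)\in N^*\times\mathbb Z^s$ annihilating them. The linear form $\ell(v(x))+(n\cdot\gamma)h(x)$ is integral on $L$, so it is evaluation at some $a\in A$. At $x=\iota$ this gives $n\cdot\gamma=a$. Hence $n=0$, $a=0$ and $\ell=0$.

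Thus Lemma 3 applies with $W=\mathbb R\iota$. In particular:

> $(*)$ Given $0<a<b$ and a nonempty open set $O\subset N\times K$, for all large $t$ there is $x\in L$ with $at<h(x)<bt$ and $(v(x),\chi(x))\in O$.

Condition 2 is used only in the next lemma.

**Lemma 4.** *There are $\kappa_1,\dots,\kappa_d\in K$ generating a dense subgroup, such that $\kappa_i$ vanishes on $A_i$ for $i\le l$.*

*Proof.* Put $k=d-l\ge\eta-1$, and $A_j=A$ for $j>l$. The group $(C\cap F)/A$ embeds in $F/E$, hence in $\mathbb T^k$. Choose independent Haar-random characters $\kappa_j$ of $C'/A_j$. We show that, with positive probability, they have no common zero in $C'/A$ other than $0$.

An element of infinite order in $C'/A$ has infinite order in some $C'/A_j$. If $k\ge1$, take $j=d$. If $k=0$, use $\bigcap A_i=C\cap F=A$. So almost surely no element of infinite order is a common zero.

It remains to treat the subgroups $U_p=p^{-1}A/A\cong\mathbb F_p^\eta$ for the finitely many primes $p\mid q$. The restrictions to different $U_p$ are independent, so consider one $p$.

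If $k\ge\eta$, the last $k$ characters span the dual of $U_p$ with positive probability. If $k=\eta-1$, then $U_p$ does not embed in $\mathbb T^k$, so $U_p\not\subset A_i/A$ for some $i\le l$. With positive probability, $\kappa_i|_{U_p}\ne0$ and the last $k$ characters complete it to a basis. ∎

**Proposition 5.** *Let $S_i\subset A_i$ be finite sets and let $\varepsilon>0$. For all large $t$, there are $x_1,\dots,x_d\in L$ and infinite words $\omega_1,\dots,\omega_l$ over $\{1,\dots,d\}$ with the following properties.*

* *(a) The $x_j$ generate $L$, and satisfy $t<h(x_j)<2t$ and $|v(x_j)|\le\varepsilon$. Moreover $\iota=\sum\lambda_jx_j$ with all $\lambda_j>0$.*
* *(b) Every prefix $p$ of $\omega_i$ satisfies $|v(x[p])|\le\varepsilon$.*
* *(c) Call a position of $\omega_i$ **good** if it carries the letter $i$ and the preceding prefix $p$ satisfies $\|\beta h(x[p])\|\le\varepsilon$ for all $\beta\in S_i$. The other positions have upper density at most $\varepsilon$.*

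*Proof.* Put $S=\bigcup S_i$ and
$$\mathcal U=\{\kappa\in K:\|\kappa(\beta)\|<\varepsilon/3\text{ for all }\beta\in S\}.$$
As $K$ is compact, the $\kappa_j$ of Lemma 4 generate a dense semigroup. So there is $m$ such that every element of $K$ can be moved into $\mathcal U$ by adding at most $m$ terms $\kappa_j$.

Fix an integer $Q\ge2\eta/\varepsilon$. Take $\delta>0$ so small that every $z\in N$ with $|z|\le(2m+4)\delta$ satisfies $|z|\le\varepsilon$ and $|z(\pi\beta)|\le\varepsilon/3$ for $\beta\in S$. Using $d\ge l+\eta-1$, define vectors of $N$ by
$$z_i=-\tfrac\delta Q(1,\dots,1)\ \ (i\le l),\qquad z_{l+c}=\delta\mathbf e_c\ \ (1\le c<\eta),\qquad z_j=0\ \ (j\ge l+\eta),$$
where the $\mathbf e_c$ are the coordinate vectors. Their convex hull contains $0$ in its interior in $N$.

The first components of the $\kappa_j$ generate $L/qL$, and $d>\eta$. So Lemma 3 gives generators $x_j$ of $L$ with $t<h(x_j)<2t$ and with $(v(x_j),\chi(x_j))$ as close as we wish to $(z_j,\kappa_j)$. We make two requirements on the closeness.

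First, $0$ remains interior to the convex hull of the $v(x_j)$. Then some strictly positive combination of the $x_j$ has $v=0$, and so is a positive multiple of $\iota$.

Second, for all words $w$ of length at most $(m+2)(Q+2\eta)$ and all $\beta\in S$,
$$|v(x[w])-z[w]|\le\delta,\qquad \|\chi(x[w])(\beta)-\kappa[w](\beta)\|\le\varepsilon/3.\tag{7}$$
Property (a) follows.

Build $\omega_i$ in blocks, starting from the empty word. Suppose the current prefix $p$ satisfies $|v(x[p])|\le(m+2)\delta$. The next block has three parts. In describing them, $w$ denotes the part of the block written so far.

1. For each $c$, write at most $2m+4$ copies of $l+c$, so that all coordinates of $v(x[p])+z[w]$ lie in $[(m+2)\delta,(m+3)\delta]$.
2. Write at most $m$ letters, so that $\chi(x[p])+\kappa[w]\in\mathcal U$. The coordinates of $v(x[p])+z[w]$ now lie in $[2\delta,(2m+3)\delta]$.
3. Write $(m+2)Q$ copies of $i$. These coordinates end in $[-m\delta,(m+1)\delta]$.

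By (7), the true value of $|v|$ is at most $(2m+4)\delta$ throughout the block, and at most $(m+2)\delta$ at its end. So the construction continues, and (b) holds.

Since $\kappa_i$ vanishes on $S_i$, equations (6) and (7) show that all positions in part 3 are good. Parts 1 and 2 contain at most $2\eta(m+2)$ letters. This gives (c). ∎

### 5.2. Words with a prescribed sum

Fix the output of Proposition 5 and a bound $R$. Let $y\in L$ with $|v(y)|\le R+\varepsilon$. By (a), $y=\sum_j(h(y)\lambda_j+O(1))x_j$. Rounding the coefficients leaves a remainder in a fixed finite subset of $L$. Since the $x_j$ generate $L$, we get
$$y=\sum_j n_jx_j,\qquad n_j\in\mathbb Z,\quad n_j=h(y)\lambda_j+O(1).$$
So there is $h_0$ such that all $n_j\ge1$ when $h(y)\ge h_0$. By Steinitz's lemma, $y$ is then the sum of a word containing every letter whose prefixes satisfy $|v|\le|v(y)|+2\eta\varepsilon$.

Now let $y\in L$ with $|v(y)|\le R$ and $h(y)\ge h_0$. Take the longest prefix $p$ of $\omega_i$ with $h(x[p])\le h(y)-h_0$. Append a word as above with sum $y-x[p]$; its height is at most $h_0+2t$. Call the result $w_i(y)$. It has these properties:

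* **(W1)** It contains every letter, $x[w_i(y)]=y$, and its prefixes satisfy $|v|\le|v(y)|+(2\eta+2)\varepsilon$.
* **(W2)** It is a prefix of $\omega_i$ followed by a word of bounded height. If $h(y)$ is large, the good positions of this prefix carry at least $(1-3\varepsilon)h(y)$ of the height.

In (W2) we used that the heights of letters differ by a factor less than $2$.

### 5.3. The diagram

We use a theorem of Beiglböck [Be]: *for every countable subgroup $\Lambda\subset\mathbb T$ there are positive integers $s_n$ such that $\sum\|s_n\beta\|<\infty$ for $\beta\in\Lambda$, while $\|s_n\beta\|\not\to0$ for $\beta\notin\Lambda$.* For finite $\Lambda$ one can take $s_n=|\Lambda|$.

Let $(s_{i,n})_n$ be such a sequence for $E_i/\mathbb Z$. Define $y_{i,n}\in\mathcal V$ by $y_{i,n}(1)=s_{i,n}$, with $y_{i,n}(\alpha_c)$ an integer nearest to $s_{i,n}\alpha_c$. Then $\sum_n|v(y_{i,n})|<\infty$.

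For fixed $\alpha\in E$, the numbers $y_{i,n}(\alpha)=s_{i,n}\alpha+v(y_{i,n})(\alpha)$ are rationals of bounded denominator that tend to $0$ modulo $1$. So they are eventually integers. Hence, for each $C$, we have $y_{i,n}\in L(C)$ for large $n$. For $C=\mathbb Z+\sum\mathbb Z\alpha_c$ this holds for all $n$.

Enlarging this last group slowly enough, we obtain finitely generated groups $C_n\uparrow E_1+\dots+E_l$ with
$$y_{i,n}\in L_n:=L(C_n)\quad\text{for all }i,n.$$
Note that $L_{n+1}\subset L_n$. Choose finite sets $S_{i,n}\subset C_n\cap E_i$ increasing to $E_i$. Put
$$\varepsilon_n=2^{-n-4},\qquad e_n=\varepsilon_n+\max_i|v(y_{i,n})|,$$
so that $\sum e_n<\infty$. If $F\ne E$, let $(\beta_n)$ list each element of $F\setminus E$ infinitely often.

At level $n$, take vectors $x^n_j$ from Proposition 5 for $(C_n,S_{i,n},\varepsilon_n)$ and a parameter $t_n$. Take the words $w_i(\cdot)$ of §5.2 with $R=6e_n$. The parameter $t_1$ is any sufficiently large number. Given level $n$, proceed as follows.

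By $(*)$ and (6), fix $c_n\in L_n$ with $|v(c_n)|\le\varepsilon_n$, with $h(c_n)\geq h_0$, and with
$$\|\beta_nh(c_n)\|\ge\tfrac14\quad\text{if }F\ne E\text{ and }\beta_n\in C_n.\tag{8}$$
This is possible because every nonzero element of $C'/A$ is sent by some character to a point of norm at least $\frac13$.

Next take $t=t_{n+1}$ very large, and take the corresponding vectors $x_j^{n+1}$. By $(*)$ and (6), choose $a_n\in L_n$ with
$$t/4<h(a_n)<t/3,\qquad|v(a_n)|\le\varepsilon_n,\qquad\|\beta h(a_n)\|\le\varepsilon_n\quad\Big(\beta\in\bigcup_iS_{i,n}\Big).$$
For $1\le j\le d$ and $i=\min(j,l)$, define
$$b_{n,j}=x_j^{n+1}-2x_1^n-2a_n-y_{i,n}-c_n,$$
$$\sigma_n(j)=1\;w_i(a_n)\;w_i(a_n+y_{i,n})\;w_i(b_{n,j})\;w_i(c_n)\;1 .$$
These words are defined, since $|v(b_{n,j})|\le6e_n$ and $h(b_{n,j})\ge t/3-O(1)$ as $t\to\infty$. The two different return times imitate Chacon's construction.

We have $x^n[\sigma_n(j)]=x_j^{n+1}$. So we obtain a minimal Cantor system of topological rank at most $d$, with heights $h_n(j)=h(x_j^n)$.

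Call a position of $\sigma_n(j)$ good if it is good in one of the first three words $w_i(\cdot)$. By (W1) and (W2), for $t_{n+1}$ large enough:

* **(P1)** All prefixes $p$ of $\sigma_n(j)$ satisfy $|v(x^n[p])|=O(e_n)$, with a constant depending only on $\eta$.
* **(P2)** Good positions carry the letter $i=\min(j,l)$ and account for at least $(1-4\varepsilon_n)h_{n+1}(j)$ of the height.
* **(P3)** If $p$ is the prefix preceding a good position and $\beta\in S_{i,n}$, then $\|\beta(h_n[p]-h_n(1))\|\le3\varepsilon_n+\|\beta s_{i,n}\|$.
* **(P4)** The first three words $w_i(\cdot)$ share a prefix of height at least $t/5\ge h_{n+1}(j)/10$.

### 5.4. Verification

**Ergodic measures.** By (P2) and Borel–Cantelli, for any invariant probability measure, almost every point occupies a good position at all large levels. Such a point lies in one of the disjoint sets $Y_i=\liminf_nX_n(i)$, $i\le l$. These sets are invariant off the orbit of $\xi_{\min}$. So every ergodic $\mu$ satisfies
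$$\mu(X_n(i))\to1\tag{9}$$
for some $i\le l$.

For a given $i$, at most one invariant probability measure satisfies (9). Indeed, the measure of a clopen set must be the limiting proportion of floors of $X_n(i)$ that it contains.

Such a measure exists. Take a weak limit, as $n'\to\infty$, of uniform measures on orbit segments traversing $X_{n'}(i)$. By (P2), it gives $X_n(i)$ mass at least $1-4\sum_{k\ge n}\varepsilon_k$. Call it $\mu_i$. It is ergodic, because (9) passes to both terms of a nontrivial convex decomposition. So the ergodic measures are exactly the distinct measures $\mu_1,\dots,\mu_l$.

**The inclusion $E_i\subset E_{\mu_i}$.** Let $\beta\in E_i$. By (1) and (P3), the functions $\beta\big(r_n-\sum_{k<n}h_k(1)\big)$ converge modulo $1$, $\mu_i$-almost everywhere. The limit is an eigenfunction for $\beta$.

**The inclusion $E_{\mu_i}\subset E_i$.** Let $\phi$ be a $\mu_i$-eigenfunction for $\gamma$, with approximations $\phi_n$ as in §2. Let $Z_n\subset X_{n+1}(i)$ consist of the floors belonging to the first copy of the prefix in (P4). Then $\liminf\mu_i(Z_n)\ge\frac1{10}$.

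Let $k$ be $h(a_n)$ or $2h(a_n)+s_{i,n}$. For $\xi\in Z_n$, the points $\xi$ and $T^k\xi$ lie in the same atom of $\mathcal P_n$. Hence
$$\mu_i(Z_n)\,\|\gamma k\|\le2\int\|\phi-\phi_n\|\,d\mu_i\longrightarrow0.$$
It follows that $\|\gamma s_{i,n}\|\to0$, so $\gamma\in E_i$.

**Continuous eigenvalues.** Let $\alpha\in E$. For large $n$ we have $\alpha\in C_n$, and then (P1) gives
$$\|\alpha h_n[p]\|\le|v(x^n[p])(\alpha)|=O_\alpha(e_n).$$
By (1), $\alpha r_n$ converges uniformly modulo $1$. The limit is a continuous eigenfunction.

Conversely, let $\beta\in E(X,T)$. Then $\beta\in\bigcap E_{\mu_i}=F$. The integer $h(c_n)$ is the time between two visits to $B_n$, so $\|\beta h(c_n)\|\to0$. By (8), $\beta\in E$.

This completes the proof of Theorem A. ∎

## 6. The converse of the stable space theorem

### Proof of Theorem B

Necessity is the theorem of [BDM]. For sufficiency, we may assume $H\subset\operatorname{St}(\mathcal B)$. Enumerate $H$ as $g^1,g^2,\dots$. Let $f^1,f^2,\dots$ list each element of $J(G)\setminus H$ infinitely often. If that set is empty, take $a=0$ below.

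We select levels inductively and renumber them $1,2,\dots$. Put $\varepsilon_n=2^{-n}/n$. Level $n$ is taken so deep that $f^n,g^1,\dots,g^n$ are represented there. We also require that the vectors $v^k_n=\tau(g^k)h_n-g^k_n$, $k\le n$, and their images at all deeper levels, have supremum norm at most $\varepsilon_n$. For $a\in\mathbb Z^{V_n}$, put
$$\Phi(a)=(a\cdot v_n^k)_{k\le n}\in\mathbb R^n,\qquad \Psi(a)=a\cdot\big(\tau(f^n)h_n-f^n_n\big).$$

Since $G/H$ is torsion-free, $f_n^n$ is not a rational combination of $h_n,g^1_n,\dots,g^n_n$. So there is an integer vector $z$ orthogonal to the latter vectors with $|z\cdot f^n_n|\ge2$. Then $\Phi(z)=0$ and $|\Psi(z)|\ge2$.

Let $b$ count the paths from the vertices of level $n$ to one very deep vertex. Then $|\Phi(b)|_\infty\le\varepsilon_n$, and both $b$ and $b+z$ are nonnegative. One of these two vectors, say $a$, satisfies $|\Psi(a)|\ge1$.

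Take level $n+1$ so deep that each of its vertices receives at least $a(i)+2$ paths from each $i\in V_n$. Order these paths as $\sigma_n(j)=1\,w\,w'\,1$, where $w$ has letter counts $a$.

Each letter has $|\Phi|_\infty\le\varepsilon_n$. The sums of $\Phi$ over $w$ and $w'$ have norm at most $4\varepsilon_n$. By Steinitz's lemma, we can arrange $w$ and $w'$ so that every prefix of $\sigma_n(j)$ has $|\Phi|_\infty=O(n\varepsilon_n)=O(2^{-n})$.

Lemma 1 gives $H\subset H(X,T)$. For $f\in J(G)\setminus H$, the word $w$ forces $m_n\ge\frac12$ infinitely often, so $f\notin H(X,T)$. ∎

### Proof of Theorem C

We use standard facts about simple noncyclic dimension groups [E, Chapter 4]. The state space $\Sigma$ is a Choquet simplex. A nonzero element is positive exactly when all states are strictly positive on it. The image of $G$ is uniformly dense in the space $\operatorname{Aff}(\Sigma)$ of continuous affine functions.

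**Lemma 6.** *Let $H$ be admissible and let $A\subset G$ be a finitely generated subgroup. Let $P\subset A\cap G^+\setminus\{0\}$ and $S\subset A\cap H$ be finite, with $u\in P$, and let $\varepsilon>0$. There are $x_1,\dots,x_m\in\operatorname{Hom}(A,\mathbb Z)$ and $e_1,\dots,e_m\in G^+\setminus\{0\}$ such that*

* *(a) $g=\sum_jx_j(g)e_j$ for $g\in A$;*
* *(b) $x_j(g)>0$ for $g\in P$;*
* *(c) $|\tau(g)x_j(u)-x_j(g)|<\varepsilon$ for $g\in S$.*

*If $\operatorname{rk}A=\operatorname{rk}G=r$, one can take $m=r+1$. If moreover $H=G$, one can take $m=r$.*

*Proof.* Put $L=\operatorname{Hom}(A,\mathbb Z)$, $\mathcal V=\operatorname{Hom}(A,\mathbb R)$ and
$$W=\{x\in\mathcal V:x(g)=\tau(g)x(u)\text{ for all }g\in A\cap H\}.$$
Every state restricts to an element of $W$. Choose a complement $N$.

The projection of $L$ to $N$ is dense. Otherwise, $W$ annihilates some nonzero $a\in A$. Then $a$ lies in the span of $A\cap H$ in $A\otimes\mathbb R$, so a nonzero multiple of $a$ lies in $H$. All states vanish on this multiple, contradicting admissibility.

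*Step 1: a real solution.* The open set $\mathcal O=\{x:x_W>0\text{ on }P\}$ contains the restrictions of all states. We find $y_1,\dots,y_m\in\mathcal O$ and strictly positive $\phi_j\in\operatorname{Aff}(\Sigma)$ with
$$\lambda|_A=\sum_j\phi_j(\lambda)y_j\qquad(\lambda\in\Sigma).\tag{10}$$

In general, take a simple diagram for $G$ and lift $A$ homomorphically to one of its levels. At a deeper level $n$, put $y_j(g)=g_n(j)/h_n(j)$. Let $\phi_j(\lambda)$ be $h_n(j)$ times the value of $\lambda$ on the $j$-th basis vector. Then (10) holds. As $n\to\infty$, these $y_j$ stay bounded, and by a diagonal argument all their accumulation points are restrictions of states. So they lie in $\mathcal O$ for large $n$.

If $\operatorname{rk}A=\operatorname{rk}G$, the extreme states restrict to linearly independent vectors. In this case, instead dilate their simplex slightly about its barycentre. Take its vertices as the $y_j$ and the barycentric coordinates as the $\phi_j$.

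In either case, let $c$ be the codimension of the span of the $y_j$. Replace $y_1$ by $c+1$ nearby vectors with mean $y_1$, so that the family spans $\mathcal V$. Then repeat one vector. Splitting the coefficients accordingly preserves (10). Now $m>\operatorname{rk}A$, and $m=r+1$ in the full rank case.

*Step 2: integer vectors.* Multiply all $N$-components by the same small positive number. This preserves the properties above. It also makes the $y_j$ satisfy (c), since the forms in (c) vanish on $W$.

All these properties persist under small perturbations of the $y_j$. For (10), correct the coefficients using a basis chosen among the $y_j$. By Lemma 3 with $s=0$ and $q=1$, for large $t$ there are generators $x_j$ of $L$ for which the $D_tx_j$ form such a perturbation, lying in a fixed compact subset of $\mathcal O$.

Then (c) holds for the $x_j$, and (b) holds for large $t$. Apply $D_t^{-1}$ to (10) and divide the coefficients by $t$. We obtain (10) with $x_j$ in place of $y_j$, and with strictly positive $\phi_j$.

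*Step 3: the elements $e_j$.* Since the $x_j$ generate $L$, the map $(x_j)_j:A\to\mathbb Z^m$ has a left inverse. So (a) has a solution $e_j^0\in A$.

Let $\rho_1,\rho_2,\ldots\in\mathbb Z^m$ be a basis of the linear relations among the $x_j$. By (10),
$$\phi_j(\lambda)-\lambda(e_j^0)=\sum_k\rho_k(j)\psi_k(\lambda)$$
for some $\psi_k\in\operatorname{Aff}(\Sigma)$. Approximate each $\psi_k$ closely by an element $f_k\in G$. Then $e_j=e_j^0+\sum_k\rho_k(j)f_k$ satisfies (a) and is strictly positive on every state.

*Step 4: the case $H=G$.* We use a theorem of Bruns and Gubeladze [BG, Theorem 1.3]. There is a constant $c_r$ such that the cone on lattice vectors $x_1,\dots,x_m$, if pointed and $r$-dimensional, is covered by cones generated by lattice bases lying in $c_r\operatorname{conv}(0,x_1,\dots,x_m)$. This is trivial for $r=1$.

Carry out Steps 1 and 2 with $\varepsilon/c_r$. Choose such a basis of $L$ whose cone contains $\tau|_A$. It satisfies (b) and (c). Its dual basis $e_1,\dots,e_r\in A$ satisfies (a) and $\tau(e_j)\ge0$. Since $\tau$ is injective and is the only state, each $e_j$ is positive. ∎

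Now apply Lemma 6 successively, with $\varepsilon=1/n$ and with
$$A_n\uparrow G,\qquad P_n\uparrow G^+\setminus\{0\},\qquad S_n\uparrow H.$$
Arrange that $P_{n+1}$ contains the elements $e_j^n$ produced at step $n$. If $G$ has finite rank, take $A_1$ of full rank.

Define a diagram $\mathcal B$ by $h_1(j)=x_j^1(u)$ and the positive incidence matrices $M_n(i,j)=x_i^{n+1}(e_j^n)$. By (a), the maps
$$A_n\xrightarrow{\ (x_j^n)_j\ }\mathbb Z^{m_n}\xrightarrow{\ (e_j^n)_j\ }A_{n+1}$$
intertwine the inclusions with the matrices $M_n$. So they identify the direct limit with $(G,u)$. This is an order isomorphism, by (b) and the positivity of the $e_j^n$.

An element $g$ is represented by $g_n=(x^n_j(g))_j$. So (c) gives $H\subset\operatorname{St}(\mathcal B)$. Theorem B finishes the proof, since telescoping does not increase the number of vertices. ∎

### Proof of Corollary D

Necessity is in [BDM]. If $d>\operatorname{rk}E$, apply Theorem A with all $E_i=E$. If $d=\operatorname{rk}E\ge2$, then $l=1$ and $E$ is dense in $\mathbb R$. Apply Theorem C with $G=H=E$, ordered as a subgroup of $\mathbb R$. ∎

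## 7. Sharpness

**The hypothesis $d>\eta$ in Theorem A cannot be dropped.** Let $\varphi$ be the golden ratio, $E=\mathbb Z+\varphi\mathbb Z$ and $E_1=E+\frac12\mathbb Z$. Conditions 1 and 2 hold with $d=2$ and $l=1$. Suppose $(E;E_1)$ occurs in rank $2$, with invariant measure $\mu$.

Put $g=\Theta(\varphi)$. Since $\operatorname{rk}G\le2$, admissibility gives $G=\mathbb Zu+\mathbb Zg$. So $h_n,g_n$ is a basis of $\mathbb Z^2$ for large $n$. Write $h_n=(k_1,k_2)$ and $m_j=\mu(B_n(j))$. Solve $m\cdot h_n=1$ and $m\cdot g_n=\varphi$, and use $\|k\varphi\|\ge c/k$. This gives
$$m_1\ge c/k_2,\qquad m_2\ge c/k_1,\qquad|m_1-m_2|\ge c/(k_1+k_2).$$
Since $m_jk_j\le1$, the two heights are comparable. Hence both towers have mass bounded below, and $|m_1-m_2|\ge c'\max(m_1,m_2)$.

Say $m_1>m_2$ along a subsequence. Then a proportion at least $c'$ of $B_n(1)$ returns to $B_n(1)$ at time $k_1$. By (2) for the eigenvalue $\frac12$, the height $k_1$ is eventually even. Then $k_2$ is odd, so every first return time to $B_n(2)$ is odd. This contradicts (2).

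**The bound $r+1$ in Theorem C cannot be lowered.** We use the higher rank version of an example of Elliott. For $r\ge2$, order $G=\mathbb Z[\frac12]\oplus\mathbb Z^{r-1}$ strictly by its first coordinate $\tau$, with $u=(1,0)$.

Suppose $G$ has a diagram with at most $r$ vertices per level. At a deep level, the vertices give a basis $e_1,\dots,e_r$ of positive elements of some subgroup $2^{-k}\mathbb Z\oplus\mathbb Z^{r-1}$. In $u=\sum h(j)e_j$, every $h(j)$ is a positive multiple of $2^k$, and every $\tau(e_j)\ge2^{-k}$. So $1=\tau(u)\ge r$, a contradiction.
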